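\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Log}{\operatorname{Log}}
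\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}

\title[Mirror symmetry for Inoue--Hirzebruch surfaces]{Homological mirror symmetry for filtrable sheaves on Inoue--Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a sheaf-theoretic form of homological mirror symmetry for filtrable sheaves on Inoue--Hirzebruch surfaces, which are non-K\"ahler and have $b_2>0$. The main step is a convergence theorem for the Novikov series on the mirror side, which holds in every dimension.
\end{abstract}
\maketitle

\section{Introduction}
Homological mirror symmetry describes coherent sheaves on a complex manifold by Lagrangians in a symplectic manifold. For toric varieties it has a Floer-theoretic form due to Abouzaid \cite{Ab1}, and a sheaf-theoretic form, the coherent-constructible correspondence \cite{FLTZ,Ku1}. Much less is known for compact non-K\"ahler manifolds. The closest result is Ward's theorem on elliptic Hopf surfaces \cite{Wa}, which are the first examples in Kodaira's class VII and have $b_2=0$. To our knowledge, no case of the following problem has been treated.

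\begin{problem}\label{problem}
Establish homological mirror symmetry for minimal surfaces of class VII with $b_2>0$.
\end{problem}

We consider the Inoue--Hirzebruch surfaces \cite{In}. Such a surface $X$ has no nonconstant meromorphic function. It is built from a hyperbolic matrix $A\in GL_2(\Z)$, an $A$-invariant open half-plane $\Omega$, and an infinite fan $\Sigma$ (Example \ref{IH}). Its mirror will be the exact symplectic manifold
\[
V=(\Omega\times T^2)/A^{\Z}.
\]
When $\det A=1$, this is Mitsumatsu's Liouville manifold \cite{Mi}, whose Floer theory is studied in \cite{CLMM}. It has the homotopy type of a closed oriented $3$-manifold, so it is not Weinstein.

Let $\Lambda$ be the Novikov field of series $\sum c_iT^{\lambda_i}$ with $c_i\in\C$ and real $\lambda_i\to\infty$. Fix $0<q<1$, and let $\Lambda_q\subset\Lambda$ be the subring defined by $\sum|c_i|q^{\lambda_i}<\infty$. We write $\C_q$ for $\C$ as a $\Lambda_q$-algebra through $T=q$. Section 3 defines a dg category $\cF(V)$ over $\Lambda$ inside Tamarkin's category of $V$. Its objects are the Lagrangian sections of $V\to\Omega/A^\Z$ with asymptotics prescribed by $\Sigma$, the torus fibres, and analogous objects at infinity. The exact sections span a full subcategory $\cF^{\rm ex}(V)$.

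A coherent sheaf is \emph{filtrable} if it has a finite filtration with quotients of rank at most one. Let $\Db_{\rm filt}(X)\subset\Db_{\rm coh}(X)$ consist of the complexes with filtrable cohomology. Let $\mathrm{Lin}(X)$ be the full dg subcategory of line bundles.

\begin{theorem}\label{main}
Let $X$ be an Inoue--Hirzebruch surface.
\begin{enumerate}
\item There is a quasi-equivalence $\mathrm{Lin}(X)\otimes_\C\Lambda\simeq\cF^{\rm ex}(V)$.
\item There is a dg category $\cE$ over $\Lambda_q$, with perfect morphism complexes, such that
\[
\cE\otimes_{\Lambda_q}\Lambda\simeq\cF(V),\qquad
\operatorname{Perf}\bigl(\cE\otimes^{\mathbb L}_{\Lambda_q}\C_q\bigr)\simeq\Db_{\rm filt}(X).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows from a general statement. In Section 3 we attach a compact complex manifold $X$ and a symplectic manifold $V$ to any \emph{compact toric quotient}.

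\begin{theorem}\label{general}
For a compact toric quotient of any dimension and any $0<q<1$, there is a dg category $\cE$ over $\Lambda_q$ with perfect morphism complexes and the following properties.
\begin{enumerate}
\item $\cE\otimes_{\Lambda_q}\Lambda\simeq\cF(V)$.
\item $\cE\otimes^{\mathbb L}_{\Lambda_q}\C_q$ embeds fully faithfully in $\Db_{\rm coh}(X)$. The objects in the image are the line bundles $\cL_h$ of Section 3 and all skyscraper sheaves $\cO_x$.
\end{enumerate}
\end{theorem}

For smooth torus fibrations, the comparison with a \emph{rigid analytic} mirror goes back to Kontsevich--Soibelman \cite{KoS}, and was proved in Floer theory by Abouzaid \cite{Ab2}. Proposition \ref{local} is a sheaf-theoretic version of that idea with toric boundary; see \cite{Ts,KZ} for related constructions. The new point is the passage to the \emph{complex} manifold, which requires convergence. We obtain it by running the finiteness argument of Cartan--Serre \cite{CS} and Kiehl \cite{Ki} for the archimedean and the $T$-adic norm simultaneously.

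Theorem \ref{main} answers Problem \ref{problem} for these surfaces with two limitations. Non-filtrable sheaves are not covered. We also do not compare Tamarkin's category with a Fukaya category defined by holomorphic discs.

Section 2 contains a local computation with sheaves. Section 3 defines both sides of the correspondence. Section 4 proves the convergence statement, and Section 5 deduces Theorems \ref{main} and \ref{general}.

\section{Backgrounds from microlocal sheaf theory}
We use the notation of \cite{KS}. For a manifold $Q$, consider sheaves of $\C$-vector spaces on $Q\times\R_t$ which are equivariant for translations by the discrete group $\R$. The \emph{Tamarkin category} of $Q$ consists of the objects $F$ of their derived dg category with $F*\C_{[0,\infty)}\cong F$, where $*$ is convolution in $t$ \cite{Ta}. It is linear over the valuation ring $\Lambda_0\subset\Lambda$ \cite{Ku2,IK}. Here $T^\lambda$ acts by
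\[
F\cong F*\C_{[0,\infty)}\to F*\C_{[\lambda,\infty)}\cong F .
\]
This structure is compatible with restriction to open subsets of $Q$, and with diffeomorphisms of $Q\times\R$ commuting with translations. An object is \emph{torsion} if some $T^\lambda$ acts on it by zero.

Let $M$ and $N$ be dual lattices of rank $n$. We regard $\hM=M\oplus\R$ as the group of integral affine functions on $N_\R$, and write $\chi^a=T^\lambda\chi^m$ for $a=m+\lambda$. For a function $h$ on a subset $P\subset N_\R$, put
\begin{equation}\label{weight}
v_P(a)=\inf_P\,(a+h).
\end{equation}
A formal sum $\sum_{a\in\hM}c_a\chi^a$ is \emph{Novikov on $P$} if its terms satisfy $v_P(a)>-\infty$ and, for each $C$, only finitely many of them satisfy $v_P(a)\le C$. In this section $h=0$.

\begin{lemma}\label{convex}
Let $\cS=\bigoplus_{a\in\hM}\C_{\{t\ge a\}}$ on $N_\R\times\R$. In the coordinates given by a basis $e_1,\dots,e_n$ of $N$, let
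\[
K=\prod_{i\le k}[\alpha_i,\infty)\times\prod_{i>k}[\alpha_i,\beta_i].
\]
For $c\ge0$, the fibre of $\RG(K\times\R,\cS)\to\RG(K\times(-\infty,-c],\cS)$ is concentrated in degree $0$. It consists of the sums which are Novikov on $K$ and all of whose terms satisfy $a>-c$ on $K$.
\end{lemma}
\begin{proof}
Cohomology on a compact set commutes with direct sums. So for compact convex $Z\subset N_\R\times\R$, the complex $\RG(Z,\cS)$ is the vector space with basis those $\chi^a$ for which $\{t\ge a\}$ meets $Z$. The restriction maps between these spaces are surjective. Hence, for closed convex $Z$, the complex $\RG(Z,\cS)$ is also concentrated in degree $0$. It consists of the formal sums of such $\chi^a$ for which the sets $\{t\ge a\}$ form a locally finite family on $Z$.

The map in the statement deletes the terms with $a>-c$ on $K$. We show that it is surjective. Let $K_r\subset K$ be the compact subset on which the $i$-th coordinate is at most $\alpha_i+r$ for $i\le k$. Take an element of the target, and a term of it with $\min_{K_r}a\le\beta$. If the slopes of $a$ along $e_1,\dots,e_k$ are nonnegative, then $\min_{K_0}a=\min_Ka\le-c$. Otherwise one of these slopes is at most $-1$. In both cases $\{t\ge a\}$ meets the compact set $K_{r+|\beta|+c}\times\{-c\}$. There are finitely many such terms, so the sum is locally finite on $K\times\R$.

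Finally, a function $a$ which is bounded below on $K$ attains its minimum on $K_0$. So for elements of the kernel, local finiteness is the Novikov condition.
\end{proof}

\section{A review of toric quotients and their mirrors}
Let $\Sigma$ be a smooth fan in $N_\R$, possibly infinite, and let $X_\Sigma$ be its toric complex manifold. The quotient by the compact torus is a manifold with corners $N_\Sigma=\bigsqcup_\sigma N_\R/\R\sigma$. We normalize the quotient map $\Log\colon X_\Sigma\to N_\Sigma$ by $|\chi^m|=q^{m\circ\Log}$.

Let $e_1,\dots,e_n$ be a basis of $N$ such that $e_1,\dots,e_k$ span a cone of $\Sigma$. An open set
\[
W=\prod_{i\le k}(\alpha_i,\infty]\times\prod_{i>k}(\alpha_i,\beta_i)\subset N_\Sigma\qquad(\alpha_i,\beta_i\in\R)
\]
is called a \emph{box}. Boxes form a basis of the topology, and $\Log^{-1}(W)$ is a product of discs and annuli. For $P\subset N_\Sigma$ we put $P^\circ=P\cap N_\R$, and we write $v_P$ for $v_{P^\circ}$.

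\begin{definition}
A \emph{compact toric quotient} consists of $\Sigma$, a subgroup $G\subset GL(N)\ltimes N_\R$ whose linear parts preserve $\Sigma$, and a connected $G$-invariant open set $\tB\subset N_\Sigma$. We require that $G$ act freely and properly discontinuously on $\tB$, and that $B=\tB/G$ be compact.
\end{definition}

The group $G$ acts on $X_\Sigma$, a translation $w$ acting by the torus element $q^w$. We put
\[
\Omega=\tB^\circ,\qquad X=\Log^{-1}(\tB)/G,\qquad V=(\Omega\times M_\R/M)/G,
\]
and write $\pi\colon X\to B$ for the projection. The symplectic form of $V$ comes from $T^*\Omega$. Complete smooth toric varieties are the examples with $G=1$ and $\tB=N_\Sigma$, and $\Sigma=\{0\}$ gives smooth torus fibrations.

\begin{example}[{\cite{In}, \cite[Chapter 4]{Od}}]\label{IH}
Let $A\in GL_2(\Z)$ have real irrational eigenvalues, and let $y$ be a nonzero linear form with $y\circ A=\varepsilon y$ and $\varepsilon>0$. An eigenline of $A$ cuts $\Omega=\{y>0\}$ into two open quadrants. Let $\Sigma$ be an $A$-invariant smooth fan subdividing both quadrants, with finitely many orbits of cones. Let $\tB$ be the union of $\Omega$ and all boundary strata of $N_\Sigma$. With $G=A^\Z$, this is a compact toric quotient. The surface $X$ does not depend on $q$. For minimal $\Sigma$ it is called an \emph{Inoue--Hirzebruch surface}. It has two cycles of rational curves if $\det A=1$, and one if $\det A=-1$. Since $\tB$ is a manifold with corners with interior $\Omega$, it is contractible.
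\end{example}

\begin{definition}
A \emph{section} is a smooth function $h\colon\Omega\to\R$, together with a character $\rho\colon G\to\C^*$, such that:
\begin{enumerate}
\item $a_g:=h\circ g^{-1}-h$ belongs to $\hM$ for every $g\in G$;
\item near each point of $\tB$, the function $h-m$ is bounded for some $m\in M$.
\end{enumerate}
It is \emph{exact} if $G\subset GL(N)$ and all $a_g$ lie in $M$.
\end{definition}

We omit $\rho$ from the notation. Sections form a group. The graph of $dh$ is a Lagrangian in $V$, and $\rho$ is a local system on it. For an exact section this Lagrangian is exact, because $\langle dh(p),p\rangle-h(p)$ is $G$-invariant.

A section defines an action of $G$ on monomials:
\begin{equation}\label{action}
g\cdot\chi^a=\rho(g)\,\chi^{a_g+a\circ g^{-1}} .
\end{equation}
On $\Log^{-1}(\tB)$, consider the meromorphic functions $s$ for which $|s|\,q^{h\circ\Log}$ is locally bounded. They form a line bundle, generated by $\chi^{-m}$ where $h-m$ is bounded. By \eqref{action} with $T=q$, it descends to a line bundle $\cL_h$ on $X$.

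We turn to the mirror side. The discrete group $\Gamma=\hM\rtimes G$ acts on $\Omega\times\R$ by $a(p,t)=(p,t+a(p))$ and $g(p,t)=(gp,t)$. Since $V=T^*\Omega/(M\rtimes G)$, the Tamarkin category of $V$ is defined as in Section 2, with $\Gamma$-equivariant sheaves on $\Omega\times\R$. A section gives the object
\[
\cS_h=\bigoplus_{a\in\hM}\C_{\{t\ge h+a\}} ,
\]
where $G$ acts on the summands as in \eqref{action}. A monomial $\chi^a$ with $a+h\geq0$ defines a local morphism $\cS_0\to\cS_h$ by the restriction maps $\C_{\{t\ge a'\}}\to\C_{\{t\ge h+a+a'\}}$.

Let $x\in X$. Choose a lift of $x$, and let $b\in\tB$ be its image under $\Log$. Choose a small box $W$ in whose coordinates $b=(\infty,\dots,\infty,b_{k+1},\dots,b_n)$. Put
\begin{equation}\label{koszul}
y_i=\chi^{e_i^\vee}\quad(i\le k),\qquad y_i=T^{-b_i}\chi^{e_i^\vee}-z_i\quad(i>k),
\end{equation}
where $|z_i|=1$ and $y_i|_{T=q}$ vanishes at the lift of $x$. For large $c$, the $T^cy_i$ are commuting endomorphisms of $\cS_0$ near the closure of $W$. We form their Koszul complex, tensor it with $\C_{W^\circ\times\R}$, and take the sum of its $G$-translates. We call the result $\cK_x$. For $b\in\Omega$ it represents the torus fibre over $b$ with holonomy $(z_i)$.

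\begin{definition}
The dg category $\cF(V)$ has objects $\cS_h$ and $\cK_x$, and morphism complexes $\RHom_\Gamma(F,F')\otimes_{\Lambda_0}\Lambda$. The objects $\cS_h$ with $h$ exact span $\cF^{\rm ex}(V)$.
\end{definition}

\section{Convergence and base change formula}
\subsection{Three sheaves on the base}
For a section $h$, we define sheaves of locally constant formal sums on $\tB$, using the weights \eqref{weight}. In each case the condition must hold on some box $W$ around each point.
\begin{itemize}
\item $\cN_h$: the sum $\sum_{a\in \hM} c_a\chi^a$ is Novikov on $W^\circ$.
\item $\cC_h$: it is Novikov on $W^\circ$, and $\sum|c_a|q^{v_W(a)}<\infty$.
\item $\cA_h$: the sum is $\sum_{m\in M}c_m\chi^m$, and $\sum|c_m|q^{v_W(m)}<\infty$.
\end{itemize}
They descend to $B$ by \eqref{action}. For the trivial section we get sheaves of rings
\[
\cN\longleftarrow\cC\longrightarrow\cA,
\]
where the maps are the inclusion and evaluation at $T=q$. The module $\cC_h$ is invertible, with local generators $\chi^{-m}$, and its base changes are $\cN_h$ and $\cA_h$. Laurent expansion and Cartan's Theorem B give $\mathrm{R}\pi_*\cL_h=\cA_h$.

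\begin{lemma}\label{point}
Over $\cC$, $\cN$ and $\cA$, the Koszul complex of \eqref{koszul} resolves the skyscraper sheaf at $b$ with stalk $\Lambda_q$, $\Lambda$ and $\C$, respectively. Near any other point of the chart, some $y_i$ is invertible.
\end{lemma}
\begin{proof}
For $i>k$ put $u_i=z_i^{-1}T^{-b_i}\chi^{e_i^\vee}$. Consider a point whose $i$-th coordinate differs from that of $b$. If $i\le k$, then $y_i$ is an invertible monomial there. If $i>k$, then $u_i-1$ is inverted by a geometric series in $u_i$ or $u_i^{-1}$.

At $b$ the assertion for $\cA$ is standard, so we consider $\cC$ and $\cN$. For $i\le k$, multiplication by $y_i$ is injective, and its cokernel consists of the series not involving $y_i$. For $i>k$, multiplication by $u_i-1$ is injective, because a nonzero sum invariant under $u_i$ is not Novikov.

The quotient $(u_i^l-1)/(u_i-1)$ is, up to sign, a sum of $|l|$ powers $u_i^j$ with $|j|\le|l|$. Shrink the interval $(b_i-\epsilon,b_i+\epsilon)$ by $\delta$ at both ends. Then each resulting term has weight at least $\delta|l|$ more than the original term had, and $|l|q^{\delta|l|}$ is bounded. Hence every germ $s$ is congruent to $s|_{u_i=1}$ modulo $u_i-1$. The claim follows by induction on the number of variables.
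\end{proof}

We denote the three skyscraper sheaves by $\cC_x$, $\cN_x$ and $\cA_x$. They are perfect complexes, and the last two are the derived base changes of the first.

\begin{proposition}\label{local}
The assignment $\cS_h\mapsto\cN_h$, $\cK_x\mapsto\cN_x$ extends to a fully faithful functor $\cF(V)\to\operatorname{Perf}(\cN)$. The functor $\mathrm R\pi_*$ to $\cA$-modules is fully faithful on the objects $\cL_h$, $\cO_x$ and sends them to $\cA_h$, $\cA_x$.
\end{proposition}
\begin{proof}
The complexes $\RHom_\Gamma(F,F')$, taken over the preimages of open subsets of $B$, form a bounded below complex of sheaves on $B$. Let $\cH(F,F')$ be obtained from it by inverting $T$. Since $B$ is compact Hausdorff, its cohomology commutes with filtered colimits. So $\RG(B,\cH(F,F'))$ is the morphism complex in $\cF(V)$.

Over a small box $W$, equivariance under $\Gamma$ reduces to equivariance under $\hM$, and $\cS_0$ is induced from $\C_{\{t\ge0\}}$. Therefore
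\[
\RHom_{\hM}(\cS_0,\cS_0)[T^{-1}]=\varinjlim_c\RG_{\{t\ge-c\}}(W^\circ\times\R,\cS_0).
\]
To compute a stalk we may replace open boxes by closed ones, and $(-\infty,-c)$ by $(-\infty,-c]$, because the two systems are cofinal in each other. Lemma \ref{convex} now gives $\cH(\cS_0,\cS_0)=\cN$, in degree $0$. Composition of the sheaf maps $\chi^a$ is multiplication of monomials, so this is an isomorphism of rings.

If $h-m$ is bounded on $W$, then for large $c$ the monomials $T^c\chi^{\mp m}$ give maps $\cS_0\rightleftarrows\cS_h$ with composites $T^{2c}$. So $\cS_h$ is locally isomorphic to $\cS_0$ after inverting $T$, and $\cH(\cS_0,\cS_h)=\cN_h$.

Near $\pi(x)$, the object $\cK_x$ is a finite complex of copies of $\cS_0$. Near any other point it is torsion. Indeed, the inverse of some $y_i$ gives a null-homotopy of a power of $T$ on the Koszul complex, and this survives tensoring with $\C_{W^\circ\times\R}$. Thus $\cH(\cS_0,\cK_x)=\cN_x$ by Lemma \ref{point}.

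Put $\Phi=\cH(\cS_0,-)$. The natural map
\[
\cH(F,F')\to\mathrm R\mathcal Hom_\cN(\Phi F,\Phi F')
\]
is an isomorphism for $F=\cS_0$. Every object of $\cF(V)$ is locally built from $\cS_0$ by cones, so it is an isomorphism for all $F$. Taking global sections proves the first assertion. The second follows in the same way: locally over $B$, both $\cL_h$ and $\cO_x$ are finite complexes of free $\cO_X$-modules.
\end{proof}

\subsection{Weighted \v Cech complexes}
The rest of this section proves the following formula.

\begin{theorem}\label{basechange}
For every section $h$, the complex $\RG(B,\cC_h)$ is perfect over $\Lambda_q$, and the maps
\[
\RG(B,\cC_h)\otimes_{\Lambda_q}\Lambda\to\RG(B,\cN_h),\qquad
\RG(B,\cC_h)\otimes^{\mathbb L}_{\Lambda_q}\C_q\to\RG(B,\cA_h)
\]
are quasi-isomorphisms.
\end{theorem}

We introduce an additive category $\bW$ which controls the three sheaves at once. An object is a countable set $I$ with a function $v\colon I\to\R$. For a formal sum $\xi=\sum c_{i,\lambda}T^\lambda[i]$, put
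\[
\|\xi\|=\sum|c_{i,\lambda}|\,q^{\lambda+v(i)},\qquad
\operatorname{val}\xi=\inf\{\lambda+v(i):c_{i,\lambda}\ne0\}.
\]
Let $\cN(I)$ consist of the sums which have finitely many terms with $\lambda+v(i)\le C$, for each $C$. Let $\cC(I)\subset\cN(I)$ be defined by $\|\xi\|<\infty$. Let $\cA(I)$ consist of the sums $\sum c_i[i]$ of finite norm.

A morphism $\phi\colon I\to J$ is a family $\phi[i]\in\cC(J)$ such that, for some constant $C$,
\begin{equation}\label{bounded}
\|\phi[i]\|\le Cq^{v(i)},\qquad\operatorname{val}\phi[i]\ge v(i)-C .
\end{equation}
Such a family extends continuously to $\cC(I)$ and $\cN(I)$, and to $\cA(I)$ after setting $T=q$. This defines composition, and makes $\cC$, $\cN$, $\cA$ additive functors on $\bW$.

A morphism is \emph{compact} if, for each $D$, all but finitely many $i$ satisfy
\begin{equation}\label{small}
\|\phi[i]\|\le q^{v(i)+D},\qquad\operatorname{val}\phi[i]\ge v(i)+D .
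\end{equation}
If $\phi$ is compact, then so is every composite $\psi\circ\phi$.

\begin{lemma}\label{finite}
Let $E$ be a bounded complex in $\bW$ whose identity is homotopic to a degreewise compact chain map $R$. Then $E$ is a retract, in $K^{\rm b}(\bW)$, of a bounded complex of finite sets.
\end{lemma}
\begin{proof}
In each degree write $R=R_0+R_1$. Here $R_0$ agrees with $R$ on the finitely many $[i]$ violating \eqref{small} for $D=1$, and is zero on the others. Then $R_0$ factors through a finite set. The series $\sum_jR_1^j$ converges for both the norm and the valuation, so $1-R_1$ is invertible in $\bW$.

Pass to the Verdier quotient of $K^{\rm b}(\bW)$ by the bounded complexes of finite sets. There $1-R$ is an isomorphism on every term of $E$. By induction along the stupid filtration, it is an automorphism of $E$. It is also null-homotopic. So $E$ vanishes in the quotient, which is the assertion.
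\end{proof}

Fix $h$. A \emph{box cover} $\mathcal W=\{W_i\}$ of $B$ is a finite cover by injective images of boxes. We require each box to be relatively compact in $\tB$, and $h$ to differ on it from an element of $M$ by a bounded function. Box covers are cofinal among open covers.

Each intersection $W_{i_0}\cap\dots\cap W_{i_p}$ is a finite disjoint union of \emph{pieces}, each of which lifts to an intersection $P$ of boxes. The set $P^\circ$ is convex and dense in $P$. We attach to the piece the object
\[
I(P)=\{m\in M:v_P(m)>-\infty\},\qquad v=v_P .
\]
By \eqref{action}, another lift gives an isomorphic object of $\bW$. Restriction to a smaller piece is a morphism in $\bW$. We therefore obtain a bounded alternating \v Cech complex $E(\mathcal W)$ in $\bW$.

The next lemma is a form of Tate's acyclicity theorem with uniform estimates. Explicit null-homotopies of this kind appear over $\Lambda$ in \cite{Ab2}.

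\begin{lemma}\label{refine}
If a box cover $\mathcal W'$ refines $\mathcal W$, the refinement map $E(\mathcal W)\to E(\mathcal W')$ is a homotopy equivalence in $\bW$.
\end{lemma}
\begin{proof}
First let $P$ be a lifted piece, covered by finitely many intersections $P_j$ of $P$ with boxes. We claim that the augmented \v Cech complex
\[
I(P)\to\bigoplus_jI(P_j)\to\bigoplus_{j<j'}I(P_j\cap P_{j'})\to\cdots
\]
is contractible in $\bW$. Translating $M$ and changing the weights by a bounded amount, we may assume that $h=0$.

The complex splits according to $m\in M$. Fix $m$. For a set $J$ of indices with $P_J:=\bigcap_{j\in J}P_j$ nonempty, put $u_J=\inf_{P_J^\circ}m$. We include $P_\varnothing=P$. Let $Q$ be the augmented cochain complex of the nerve of $\{P_j^\circ\}$. For $c\in\R$, let $Q^c\subset Q$ be spanned by the $J$ with $u_J\ge c$. The $m$-part of our complex is $Q^c$ for $c\ll0$.

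The quotient $Q/Q^c$ is the augmented complex of the nerve of a convex open cover of the convex set $P^\circ\cap\{m<c\}$. It is zero if this set is empty. By the nerve lemma, $Q$ and $Q/Q^c$ are acyclic, and hence so is $Q^c$. Thus the $m$-part has a finite filtration by acyclic subcomplexes, and it admits a contraction which preserves the filtration.

As $m$ varies, only finitely many filtered complexes occur, since each is determined by a chain of subsets of the nerve. Fix one contraction for each. The resulting operators have uniformly bounded entries and do not decrease weights. So they satisfy \eqref{bounded}, which proves the claim.

Now form the double \v Cech complex of $\mathcal W$ and $\mathcal W'$. By the claim, its augmented rows and columns are contractible. Hence both $E(\mathcal W)$ and $E(\mathcal W')$ map to the total complex by homotopy equivalences. If $\tau$ is the refinement map on indices, the usual homotopy
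\[
c\longmapsto\bigl((J,J')\mapsto\pm c(J,\tau J')\bigr)
\]
shows that these two maps are compatible with refinement. This homotopy consists of restriction maps, so it lies in $\bW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basechange}]
Take a box cover $\mathcal W$. Shrink every box slightly in each coordinate, so that the smaller boxes $\mathcal W'$ still cover $B$.

\emph{Step 1.} We show that $\cC(E(\mathcal W))$ computes $\RG(B,\cC_h)$. A section of $\cC_h$ over a piece is a single formal sum. By compactness, it satisfies the defining estimates on the whole of any relatively compact subset. So there are maps
\[
\cC(E(\mathcal W))\to\check C(\mathcal W,\cC_h)\to\cC(E(\mathcal W'))
\]
whose composite is the refinement map. Taking the colimit over all box covers gives $\varinjlim H^*\cC(E(\mathcal W))=H^*(B,\cC_h)$. All transition maps on the left are isomorphisms by Lemma \ref{refine}, which proves the assertion. The same argument applies to $\cN_h$ and $\cA_h$.

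\emph{Step 2.} We show that the restriction $r\colon E(\mathcal W)\to E(\mathcal W')$ is compact. A lifted piece $P$ contains at most one corresponding piece $P'$. For some $\epsilon>0$, the $\epsilon$-neighbourhood of $P'^\circ$ in $N_\R$ lies in $P^\circ$. If $h-m_0$ is bounded on $P^\circ$, it follows that
\[
v_{P'}(m)\ge v_P(m)+\epsilon|m+m_0|-C\qquad(m\in I(P)).
\]
The gain tends to infinity with $m$, and there are finitely many pieces. So $r$ is compact.

\emph{Step 3.} By Lemma \ref{refine}, $r$ has a homotopy inverse $s$. Lemma \ref{finite}, applied to $R=sr$, shows that $E(\mathcal W)$ is a homotopy retract of a bounded complex of finite sets. For finite $I$ we have $\cC(I)=\Lambda_q^I$, $\cN(I)=\Lambda^I$ and $\cA(I)=\C^I$. Perfectness and both base change statements therefore hold for bounded complexes of finite sets, and they pass to retracts.
\end{proof}

For exact $h$, let $\cC_h^0\subset\cC_h$ be the subsheaf of sums not involving $T$. It is an invertible module over the corresponding sheaf of rings $\cC^0$.

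\begin{proposition}\label{exact}
For exact $h$, the maps
\[
\RG(B,\cC_h^0)\otimes_\C\Lambda\to\RG(B,\cN_h),\qquad\RG(B,\cC_h^0)\to\RG(B,\cA_h)
\]
are quasi-isomorphisms.
\end{proposition}
\begin{proof}
Replace $\bW$ by its subcategory of morphisms not involving $T$, and $\cC(I)$ by its subspace $\cC^0(I)$ of sums not involving $T$. The action \eqref{action} lies in this subcategory because $h$ is exact. So do the contractions in Lemma \ref{refine} and the series $\sum R_1^j$ in Lemma \ref{finite}. The three steps above apply unchanged, with $\cC^0(I)=\C^I$ for finite $I$.
\end{proof}

\section{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{general}]
Let $\cE\subset\operatorname{Perf}(\cC)$ be the full dg subcategory on the objects $\cC_h$ and $\cC_x$. Base change gives functors
\[
\cE\otimes_{\Lambda_q}\Lambda\to\operatorname{Perf}(\cN),\qquad
\cE\otimes^{\mathbb L}_{\Lambda_q}\C_q\to\operatorname{Perf}(\cA).
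\]
By Proposition \ref{local}, it suffices to show that the morphism complexes of $\cE$ are perfect and that both functors are fully faithful.

For objects $E$ and $E'$, the morphism complex is $\RG(B,E^\vee\otimes^{\mathbb L}E')$. If $E=\cC_h$ and $E'=\cC_{h'}$, we apply Theorem \ref{basechange} to $h'-h$. Otherwise one of the two objects is some $\cC_x$. Self-duality of the Koszul complex gives $\cC_x^\vee\cong\cC_x[-n]$. Hence $E^\vee\otimes^{\mathbb L}E'$ is supported at $b=\pi(x)$, with stalk $\Lambda_q\otimes_{\cC_b}Q$ for a bounded complex $Q$ of finite free modules over the stalk $\cC_b$. This is perfect over $\Lambda_q$. By Lemma \ref{point}, the corresponding complexes for $\cN$ and $\cA$ are $\Lambda\otimes_{\cC_b}Q$ and $\C_q\otimes_{\cC_b}Q$, as required.
\end{proof}

\begin{lemma}\label{pic}
On an Inoue--Hirzebruch surface, every line bundle is isomorphic to $\cL_h$ for an exact section $h$.
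\end{lemma}
\begin{proof}
The fibre of $\pi$ over the stratum of $\sigma$ is a torus with first cohomology $\sigma^\perp\cap M$. So for $j>0$, the sheaf $R^j\pi_*\Z$ is a subsheaf of a local system on $B$, and it vanishes at the corners. It has no nonzero global section, and the same holds with complex coefficients. Since $R^j\pi_*\cO_X=0$ for $j>0$, the exponential sequence gives $R^1\pi_*\cO_X^*=R^2\pi_*\Z$. We conclude that
\[
\operatorname{Pic}X=H^1(B,\cA^*),\qquad H^1(X,\C)=H^1(B,\C).
\]
On any compact complex surface, $H^1(X,\C)\to H^1(X,\cO_X)$ is surjective \cite[IV.2]{BHPV}. Also $H^2(B,\C)=0$, because $B$ is a connected surface with boundary. Therefore $H^1(B,\cA/\C)=0$.

Let $\mathcal P\subset\cA^*$ be the subsheaf of invertible monomials $c\chi^m$. Locally on $B$, a unit is a monomial times an exponential, so $\cA^*/\mathcal P\cong\cA/\C$. Hence $H^1(B,\mathcal P)\to\operatorname{Pic}X$ is surjective.

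A given line bundle is thus defined by a $G$-equivariant monomial cocycle on an invariant, locally finite cover $\{W_i\}$ of $\tB$ by boxes. Since $\tB$ is simply connected, we can write the cocycle as the ratios of monomials $u_i=c_i\chi^{-m_i}$. The monomial $u_{gi}/(u_i\circ g^{-1})$ does not depend on $i$. Write it as $\rho(g)\chi^{a_g}$. As $G$ is linear, $\rho$ is a character and $a_g=m_i\circ g^{-1}-m_{gi}\in M$.

Choose an invariant smooth partition of unity $\{\varphi_i\}$ subordinate to the cover, and put $h=\sum\varphi_im_i$. Then $h\circ g^{-1}-h=a_g$. Each $m_j-m_i$ is locally bounded on $W_i\cap W_j$, so $h-m_i$ is locally bounded on $W_i$. Thus $(h,\rho)$ is an exact section. The $u_i$ are local frames of $\cL_h$ permuted by \eqref{action}, so $\cL_h$ is the given bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\cE^0\subset\operatorname{Perf}(\cC^0)$ be the full dg subcategory on the objects $\cC^0_h$ with $h$ exact. By Propositions \ref{local} and \ref{exact}, we have $\cE^0\otimes_\C\Lambda\simeq\cF^{\rm ex}(V)$, and $\cE^0$ embeds fully faithfully in $\mathrm{Lin}(X)$. This embedding is essentially surjective by Lemma \ref{pic}.

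(2) By Theorem \ref{general} and Lemma \ref{pic}, it remains to show that the thick subcategory $\mathcal T$ generated by line bundles and skyscrapers is $\Db_{\rm filt}(X)$. Filtrable sheaves are closed under subsheaves, quotients and extensions, so $\mathcal T\subset\Db_{\rm filt}(X)$.

Conversely, $\mathcal T$ contains all sheaves of finite length. It contains $\cO_C=\operatorname{Cone}(\cO_X(-C)\to\cO_X)$ for each integral curve $C\subset X$. Since $C$ is projective, a coherent sheaf on $C$ receives an injection from some $\cO_C(-D)^{\oplus r}$ with cokernel of finite length, where $D$ is an effective Cartier divisor. So every such sheaf lies in $\mathcal T$. Every torsion sheaf on $X$ is filtered by sheaves on integral curves and points, so it lies in $\mathcal T$ too.

Finally, a torsion-free sheaf of rank one has finite colength in its double dual, which is a line bundle. Hence $\mathcal T$ contains every sheaf of rank at most one, and therefore every filtrable sheaf.
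\end{proof}

\end{document}
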